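\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\Nor}{\mathsf{Nor}}
\newcommand{\cb}{\mathrm{cb}}

\title[Hecke von Neumann algebras beyond the right-angled case]{Absence of Cartan subalgebras for Hecke von Neumann algebras beyond the right-angled case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM_q$ be the Hecke von Neumann algebra of a finite rank Coxeter system $(W,S)$ at an arbitrary positive multi-parameter $q$. For every hyperbolic $W$ we prove that $\cM_q$ has the weak-$\ast$ completely bounded approximation property and satisfies condition (AO)$^+$, and that all its corners are strongly solid. If $W$ is moreover non-amenable, then $\cM_q$ has no Cartan subalgebra.

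Without hyperbolicity, we treat all irreducible systems with $|S|\geq 3$ and at least one infinite exponent. In this case $\cM_q$ is the direct sum of an atomic algebra and a single non-injective II$_1$-factor without Cartan subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra of a Coxeter system $(W,S)$ is obtained from the group algebra of $W$ by keeping the braid relations and replacing $s^2=1$ with
\[
T_s^2=1+p_sT_s,\qquad p_s=\frac{q_s-1}{\sqrt{q_s}},\qquad s\in S.
\]
For positive parameters $q=(q_s)_{s\in S}$ it acts on $\ell^2(W)$ and generates a finite von Neumann algebra $\cM_q$. These algebras come from the weighted $L^2$-cohomology of Coxeter groups and buildings \cite{Dymara}, \cite{Davis}. For non-amenable $W$ and $q\neq 1$, most of what is known about them concerns right-angled systems, where $\cM_q$ is a graph product of two-dimensional algebras. In that case the centre was determined by Garncarek \cite{Garncarek} and by Raum and Skalski \cite{RaumSkalski}.

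Our first subject is approximation properties. Caspers \cite{Caspers} proved that right-angled Hecke von Neumann algebras have the weak-$\ast$ completely contractive approximation property, and Caspers, Klisse and Larsen \cite{CKL} obtained a Haagerup inequality for them. Borst, Caspers and Wasilewski \cite{BCW} record as an open problem whether the weak-$\ast$ completely bounded approximation property (wk-$\ast$ CBAP) holds outside the right-angled case. We solve this problem for all hyperbolic Coxeter groups.

\vspace{0.3cm}

\noindent{\bf Theorem A.} Let $W$ be hyperbolic and let $q$ be any multi-parameter. There is a constant $C$ with the following properties.
\begin{enumerate}
\item The projection of $\cM_q$ onto $\mathrm{span}\{T_w : |w|\leq n\}$ has completely bounded norm at most $C(n+1)$.
\item The multipliers $T_w\mapsto r^{|w|}T_w$, $\frac12\leq r<1$, have completely bounded norm at most $C$, and $\cM_q$ has the wk-$\ast$ CBAP.
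\item We have $\|a\|\leq C(n+1)\|a\|_2$ for $a\in\mathrm{span}\{T_w : |w|=n\}$.
\end{enumerate}

\vspace{0.3cm}

The proof adapts Ozawa's argument for hyperbolic groups \cite{OzawaWeak}, which goes back to Haagerup \cite{Haagerup}. Two facts about Hecke algebras take the place of the explicit expansion of $T_w$ used in \cite{Caspers}. The top degree terms of a product $T_xT_y$ are governed by finitely many rules (Lemma \ref{Lem=Top}), and the supports of products satisfy a thin triangle condition (Lemma \ref{Lem=Thin}).

\vspace{0.3cm}

Our second subject is Cartan subalgebras. Ozawa and Popa \cite{OzawaPopa} introduced strong solidity, which excludes Cartan subalgebras in a non-injective II$_1$-factor. Building on work of Popa and Vaes \cite{PopaVaes}, Isono \cite{Isono} showed that a II$_1$-factor with the wk-$\ast$ CBAP and condition (AO)$^+$ is strongly solid. This is the approach of \cite[Theorem B]{Caspers}, which concerns right-angled hyperbolic systems and those single parameters for which $\cM_q$ is a factor.

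Since then Klisse \cite{Klisse} has proved (AO)$^+$ for systems that are small at infinity, and further examples were found in \cite{BCW}. The right-angled case now falls under general results on strong solidity and biexactness of graph products \cite{BCC}, \cite{KEY}. At $q=1$, strong solidity was classified by Borst and Caspers \cite{BorstCaspers} for right-angled groups and by Blufstein, Goldman and Oyakawa \cite{BGO} for all Coxeter groups. The next theorem needs no assumption other than hyperbolicity.

\vspace{0.3cm}

\noindent{\bf Theorem B.} Let $W$ be hyperbolic and let $q$ be any multi-parameter. Then $\cM_q$ satisfies condition (AO)$^+$, and $f\cM_qf$ is strongly solid for every non-zero projection $f\in\cM_q$.

\vspace{0.3cm}

\noindent{\bf Corollary C.} Let $W$ be hyperbolic and non-amenable and let $q$ be any multi-parameter. Then $\cM_q$ has no Cartan subalgebra. It is the direct sum of an injective algebra (possibly zero) and a non-empty countable family of non-injective strongly solid II$_1$-factors.

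\vspace{0.3cm}

This applies for instance to every cocompact reflection group of a real hyperbolic space of dimension at least two. Among these are the triangle and simplex groups, which do not split as amalgamated free products.

For non-hyperbolic groups, \cite[Theorem D]{Caspers} excludes Cartan subalgebras in the factorial right-angled case under a condition on the links of the commutation graph. Caspers expresses the belief that this condition is unnecessary. We remove it, together with the restriction on $q$, and we replace right-angledness by the presence of a single infinite exponent.

\vspace{0.3cm}

\noindent{\bf Theorem D.} Suppose that some irreducible component of $(W,S)$ has at least three generators and contains $s,t$ with $m(s,t)=\infty$. Let $q$ be any multi-parameter.
\begin{enumerate}
\item $\cM_q$ has no Cartan subalgebra.
\item If $(W,S)$ is irreducible, then $\cM_q$ is the direct sum of an atomic algebra (possibly zero) and a non-injective II$_1$-factor without Cartan subalgebras.
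\end{enumerate}

\vspace{0.3cm}

In particular, a right-angled Hecke von Neumann algebra has a Cartan subalgebra if and only if $W$ is amenable. Indeed, in the right-angled cases not covered by the theorem all components have at most two generators, so $W$ is amenable and $\cM_q$ is of type I. Part (2) extends the factoriality of the diffuse part, known from \cite{Garncarek}, \cite{RaumSkalski} for right-angled systems. As in \cite{Caspers}, we prove (1) by ruling out the three alternatives in a theorem of Vaes \cite{VaesPrims}.

We do not determine the optimal constant in the wk-$\ast$ CBAP, nor the injective and atomic summands above. Our methods leave the Cartan problem open for non-amenable groups that are neither hyperbolic nor covered by Theorem D.

\vspace{0.3cm}

\noindent{\it Structure.} Sections \ref{Sect=Prelim} and \ref{Sect=Special} contain facts that do not require hyperbolicity. Theorem A is proved in Section \ref{Sect=CBAP}, Theorem B and Corollary C in Section \ref{Sect=Solid}, and Theorem D in Section \ref{Sect=Cartan}.

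\vspace{0.3cm}

\noindent{\it Convention.} The set $S$ is always finite, and hyperbolic means word hyperbolic. Constants may depend on $(W,S)$ and $q$.

\section{Notation and preliminaries}\label{Sect=Prelim}

We refer to \cite{BrownOzawa} for operator algebras and to \cite{AbramenkoBrown}, \cite{Davis} for Coxeter groups.

\subsection{Coxeter groups}
Let $m(s,t)$ be the order of $st$ for $s,t\in S$, and let $|w|$ be the word length of $w\in W$. We put $W(n)=\{w:|w|=n\}$ and $\beta(n)=\#\{w:|w|\leq n\}$. A pair $(x,y)$ is {\it reduced} if $|xy|=|x|+|y|$. In that case $x$ is a {\it prefix} of $xy$, written $x\leq xy$, and $y$ is a {\it suffix} of $xy$. Two elements with a common upper bound for $\leq$ have a least one, their {\it join}.

The Gromov product is $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. The group $W$ is {\it hyperbolic} if there is an integer $\kappa\geq0$ with
\begin{equation}\label{Eqn=Hyp}
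(x|z)\geq\min\{(x|y),(y|z)\}-\kappa,\qquad x,y,z\in W.
\end{equation}

By a theorem of Dyer and Hohlweg \cite[Theorem 1.1 and Corollary 1.2]{DyerHohlweg}, every Coxeter system of finite rank has a finite {\it Garside shadow}. This is a finite set $\cG$ with $S\subseteq\cG\subseteq W$ that is closed under suffixes and under joins whenever these exist. The next consequence is implicit in the automata of \cite{HNW}.

\begin{lem}\label{Lem=Witness}
If $(x,y)$ is not reduced, then $(x,b)$ is not reduced for some $b\in\cG$ with $b\leq y$.
\end{lem}
\begin{proof}
We use induction on $|x|$. Write $x=x_1s$ with $s\in S$ and $|x_1|=|x|-1$. If $s\leq y$, take $b=s$. Otherwise $s\leq sy$ and $(x_1,sy)$ is not reduced. So there is $b_1\in\cG$ with $b_1\leq sy$ such that $(x_1,b_1)$ is not reduced. The join of $s$ and $b_1$ lies in $\cG$ and has the form $sb$ with $(s,b)$ reduced and $b\leq y$. Hence $b\in\cG$. If $(x,b)$ were reduced, then so would be $(x_1,sb)$, and therefore $(x_1,b_1)$.
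\end{proof}

\subsection{Hecke von Neumann algebras}
A {\it multi-parameter} is a family $q=(q_s)_{s\in S}$ of positive numbers with $q_s=q_t$ whenever $s$ and $t$ are conjugate. The Hecke algebra is the $\ast$-algebra with basis $T_w$, $w\in W$, such that $T_e=1$, $T_w^\ast=T_{w^{-1}}$ and
\begin{equation}\label{Eqn=Hecke}
T_sT_w=\begin{cases}T_{sw}&\text{if }|sw|>|w|,\\ T_{sw}+p_sT_w&\text{if }|sw|<|w|,\end{cases}
\end{equation}
see \cite[Chapter 19]{Davis}. The coefficient of $T_e$ is a trace $\tau$ for which the $T_w$ are orthonormal. We identify the GNS space with $\ell^2(W)$, so that $T_w$ corresponds to $\delta_w$. Let $\bA$ be the norm closure and $\cM=\cM_q$ the weak closure of the Hecke algebra. We write $J$ for the modular conjugation, $R_w=JT_w^\ast J$ for right multiplication by $T_w$, and $P_n$ for the projection onto $\ell^2(W(n))$.

The word length projections are the normal finite rank maps
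\[
\Psi_n(a)=\sum_{|w|=n}\tau(T_w^\ast a)T_w,\qquad \Psi_{\leq n}=\sum_{k\leq n}\Psi_k.
\]
Both are zero for $n<0$. Since $\tau(\Psi_n(a)b)=\tau(a\Psi_n(b))$, we have
\begin{equation}\label{Eqn=Dual}
\langle\Psi_n(a)\delta_x,\delta_y\rangle=\tau\big(a\,\Psi_n(T_xT_{y^{-1}})\big),\qquad a\in\cM.
\end{equation}

Let $x\circ y$ be the set of those $w$ for which $T_w$ occurs in $T_xT_y$ when all $p_s$ equal $1$. By \eqref{Eqn=Hecke} the structure constants are polynomials in the $p_s$ with non-negative coefficients. Therefore $\circ$ is an associative operation on subsets of $W$, and for every $q$ the product $T_xT_y$ lies in the span of the $T_w$ with $w\in x\circ y$. If $(x,y)$ is reduced, then $T_xT_y=T_{xy}$ and $x\circ y=\{xy\}$.

\begin{lem}\label{Lem=Support}
If $w\in x\circ y$, then $|xy|\leq|w|\leq|x|+|y|$ and $|x^{-1}w|\leq|y|$.
\end{lem}
\begin{proof}
This is standard. The bound $|w|\leq|x|+|y|$ is clear, and we prove $|xy|\leq|w|$ by induction on $|y|$. Write $y=sy_1$ with $|y_1|=|y|-1$. If $w\in(xs)\circ y_1$ we are done. Otherwise $|xs|<|x|$ and $w\in x\circ y_1$, so $|w|\geq|xy_1|$. In this case the wall of $s$ separates $x^{-1}$ from $y_1$ in the Cayley graph. Take a geodesic between these points and reflect the part beyond the wall. This gives a shorter path from $x^{-1}$ to $sy_1$, so $|xy|<|xy_1|$.

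Finally, the coefficient of $T_y$ in $T_{x^{-1}}T_w$ is $\langle\delta_w,T_x\delta_y\rangle$. Hence $y\in x^{-1}\circ w$, and the last inequality follows from the first.
\end{proof}

A {\it rectangle} is a subset of $W\times W$ of the form $X\times Y$.

\begin{lem}\label{Lem=Top}
For every $i\in\mathbb Z$ the function $F_i(x,y)=\Psi_{|x|+|y|-i}(T_xT_y)$ is a finite linear combination of functions
\begin{equation}\label{Eqn=Elementary}
(x,y)\mapsto 1_X(x)1_Y(y)\,T_{xg}T_{hy},
\end{equation}
where $g,h\in W$ and $(xg,hy)$ is reduced for all $(x,y)\in X\times Y$.
\end{lem}
\begin{proof}
We have $F_i=0$ for $i<0$ and proceed by induction on $i$. For $g\in W$ and $s\in S$ with $gs\in\cG$ and $|gs|>|g|$, consider the rectangle
\[
Z_{g,s}=\{x:(x,g)\text{ is reduced and }|xgs|<|xg|\}\times\{y:gs\leq y\}.
\]
It consists of non-reduced pairs. Conversely, suppose that $(x,y)$ is not reduced, and let $b\leq y$ be of minimal length with $(x,b)$ not reduced. Lemma \ref{Lem=Witness} applied to $(x,b)$ shows that $b\in\cG$. Writing $b=gs$ with $|g|=|b|-1$, we get $(x,y)\in Z_{g,s}$.

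So the non-reduced pairs form a finite union of rectangles. We can therefore partition $W\times W$ into finitely many rectangles, each of which consists of reduced pairs or lies in some $Z_{g,s}$. On a rectangle of the first kind, $F_i(x,y)$ equals $T_xT_y$ if $i=0$ and vanishes otherwise. On $Z_{g,s}$ we have $T_xT_y=T_{xg}T_sT_{sg^{-1}y}$ and $T_{xg}T_s=T_{xgs}+p_sT_{xg}$. Thus
\[
F_i(x,y)=F_{i-2}(xgs,sg^{-1}y)+p_sF_{i-1}(xg,sg^{-1}y).
\]
Translates and intersections of rectangles are rectangles, so the induction hypothesis completes the proof.
\end{proof}

\section{Special subgroups and conditional expectations}\label{Sect=Special}

For $I\subseteq S$ let $W_I$ be the subgroup generated by $I$. The operators $T_s$, $s\in I$, generate a copy $\cM_I\subseteq\cM$ of the Hecke von Neumann algebra of $(W_I,I)$. The trace preserving conditional expectation $\cE_I$ onto $\cM_I$ is given by the projection onto $\ell^2(W_I)$. We call $I$ {\it connected} if $(W_I,I)$ is irreducible, and {\it essential} if each irreducible component of $W_I$ is infinite. Let $I^\perp$ be the set of elements of $S\setminus I$ that commute with all elements of $I$.

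We use two facts about special subgroups.
\begin{itemize}
\item[(C1)] Let $d$ be the shortest element of $W_IdW_L$ and put $K=I\cap dLd^{-1}$. Every element of $W_IdW_L$ can be written uniquely as $xdy$ with $x\in W_I$ shortest in $xW_K$ and $y\in W_L$. Moreover $|xdy|=|x|+|d|+|y|$. See \cite[Section 2.3]{AbramenkoBrown}, \cite[Section 2.1]{GeckPfeiffer}.
\item[(C2)] If $I$ is essential, $d$ is the shortest element of $W_Id$ and $d^{-1}Id\subseteq S$, then $d\in W_{I^\perp}$. This is due to Deodhar \cite{Deodhar}, see also \cite[Section 3.1]{Krammer}.
\end{itemize}
In the situation of (C1) we have $T_kT_d=T_dT_{d^{-1}kd}$ for $k\in W_K$. The assignment $T_k\mapsto T_{d^{-1}kd}$ extends to a trace preserving $\ast$-homomorphism $\sigma_d:\cM_K\to\cM_L$.

\begin{lem}\label{Lem=Coset}
In the situation of {\rm (C1)}, for $a,a_1\in\cM_I$ and $b,b_1\in\cM_L$,
\[
\langle aT_db,a_1T_db_1\rangle=\tau\big(b_1^\ast\,\sigma_d(\cE_K(a_1^\ast a))\,b\big).
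\]
In particular, if $r\in S\setminus I$ and $K=\{k\in I:kr=rk\}$, then
\begin{equation}\label{Eqn=OneLetter}
\|aT_rb\|_2^2=\tau\big(b^\ast\cE_K(a^\ast a)b\big),\qquad a,b\in\cM_I.
\end{equation}
\end{lem}
\begin{proof}
For $c\in\cM_K$, neither side changes when $(ac,b)$ is replaced by $(a,\sigma_d(c)b)$, and likewise for $(a_1,b_1)$. By linearity and normality we may thus assume that $a=T_x$ and $a_1=T_{x_1}$ with $x,x_1$ shortest in their cosets modulo $W_K$, and that $b=T_y$, $b_1=T_{y_1}$. The coefficient of $T_k$ in $\cE_K(T_{x_1}^\ast T_x)$ is $\langle\delta_x,\delta_{x_1k}\rangle$. So by (C1) both sides equal $1$ if $(x,y)=(x_1,y_1)$ and $0$ otherwise. For \eqref{Eqn=OneLetter} take $L=I$ and $d=r$, in which case $\sigma_d$ is the inclusion.
\end{proof}

\begin{lem}\label{Lem=Mixing}
Let $I$ be essential and let $(a_n)$, $(b_n)$ be bounded sequences in $\cM_I$. Assume that $\|\cE_K(ca_nc')\|_2\to0$ for all $K\subsetneq I$ and $c,c'\in\cM_I$. Then $a_n\xi b_n\to0$ weakly for every $\xi\in\ell^2(W\setminus W_{I\cup I^\perp})$.
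\end{lem}
\begin{proof}
The space in question is an orthogonal sum of $\cM_I$-bimodules $\ell^2(W_IdW_I)$, with $d$ shortest in its double coset. For these $d$ we have $K=I\cap dId^{-1}\neq I$ by (C2). The vectors $aT_db$ with $a,b\in\cM_I$ span a dense subspace of $\ell^2(W_IdW_I)$, and Lemma \ref{Lem=Coset} gives
\[
|\langle a_naT_dbb_n,a'T_db'\rangle|\leq\|\cE_K(a'^\ast a_na)\|_2\,\|b\|\,\|b_n\|\,\|b'\|\to0.\qedhere
\]
\end{proof}

Decompositions of the following kind also appear in \cite{CKSVW}.

\begin{lem}\label{Lem=Amalgam}
Suppose that $m(s,t)=\infty$. Put $S_1=S\setminus\{s\}$, $S_2=S\setminus\{t\}$ and $S_0=S_1\cap S_2$. Then $\cM=\cM_{S_1}\ast_{\cM_{S_0}}\cM_{S_2}$.
\end{lem}
\begin{proof}
We must show that $\cE_{S_0}(T_{w_1}\cdots T_{w_n})=0$ whenever the $w_i$ lie alternately in $W_{S_1}\setminus W_{S_0}$ and $W_{S_2}\setminus W_{S_0}$. By moving factors from $W_{S_0}$ to the right, we write the product as a linear combination of terms $T_{d_1}\cdots T_{d_n}T_b$. Here $b\in W_{S_0}$, the $d_i\neq e$ lie alternately in $W_{S_1}$ and $W_{S_2}$, and $d_i$ is shortest in $d_iW_{S_0}$.

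Recall that the right descents of $w$ are the $r\in S$ with $|wr|<|w|$, and that they generate a finite group. We claim that $d_1\cdots d_n$ has length $\sum|d_i|$ and the same unique right descent as $d_n$. Say $d_n\in W_{S_1}$, so that this descent is $t$. By induction $d_1\cdots d_{n-1}$ has no right descent in $S_1$. Hence the lengths add, and $t$ is the only right descent of $d_1\cdots d_n$ in $S_1$. As $m(s,t)=\infty$, the letter $s$ is not a right descent. This proves the claim. So each term above equals $T_w$ for some $w\notin W_{S_0}$.
\end{proof}

\section{Completely bounded approximation property}\label{Sect=CBAP}

In this section and the next, $W$ is hyperbolic and $\kappa$ is as in \eqref{Eqn=Hyp}.

\subsection{Cancellation arguments}

\begin{lem}\label{Lem=Thin}
Let $(x',x'')$ and $(y'',y')$ be reduced pairs with $|x''|=|y''|$. Suppose that $u\in x''\circ y''$, $w\in x'\circ u\circ y'$ and $|w|\leq|x'|+|y'|$. Then $|u|\leq4\kappa$.
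\end{lem}
\begin{proof}
First let $y\in W$ be arbitrary, and let $v\in x''\circ y$ and $w\in x'\circ v$. Since $(x'^{-1}|x'')=0$, one of $(x'^{-1}|v)$ and $(x''|v)$ is at most $\kappa$. That is,
\[
|v|\leq\max\{|x'v|-|x'|,\ |x''^{-1}v|-|x''|\}+2\kappa.
\]
Lemma \ref{Lem=Support} turns this into
\begin{equation}\label{Eqn=Convex}
|v|\leq\max\{|w|-|x'|,\ |y|-|x''|\}+2\kappa.
\end{equation}

In the situation of the lemma put $y=y''y'$ and choose $v\in u\circ y'$ with $w\in x'\circ v$. Then $v\in x''\circ y$, and \eqref{Eqn=Convex} gives $|v|\leq|y'|+2\kappa$. Next apply \eqref{Eqn=Convex} to the reduced pair $(y'^{-1},y''^{-1})$, using $u^{-1}\in y''^{-1}\circ x''^{-1}$ and $v^{-1}\in y'^{-1}\circ u^{-1}$. We obtain
\[
|u|\leq\max\{|v|-|y'|,\ |x''|-|y''|\}+2\kappa\leq4\kappa.\qedhere
\]
\end{proof}

For $i\geq0$ define a linear map $m_i$ from the finitely supported vectors of $\ell^2(W)\otimes\ell^2(W)$ to $\ell^2(W)$ by
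\[
m_i(\delta_x\otimes\delta_y)=\Psi_{|x|+|y|-i}(T_xT_y)\delta_e.
\]

\begin{lem}\label{Lem=Mult}
There are constants $C_i$ such that, for all $k$ and $l$, the restriction of $m_i$ to $\ell^2(W(k))\otimes\ell^2(W(l))$ has norm at most $C_i$.
\end{lem}
\begin{proof}
If $b,b'$ are prefixes of $w$ of the same length, then $(b|b')\geq|b|-\kappa$, so $|b^{-1}b'|\leq2\kappa$. Thus $w$ has at most $\beta(2\kappa)$ prefixes of each length. Now take $X,Y,g,h$ as in \eqref{Eqn=Elementary}. For $(x,y)\in X\times Y$ with $|x|=k$, the element $xg$ is a prefix of $xghy$ whose length differs from $k$ by at most $|g|$. So on these pairs the fibres of $(x,y)\mapsto xghy$ have at most $N=(2|g|+1)\beta(2\kappa)$ elements. The operator $\delta_x\otimes\delta_y\mapsto\delta_{xghy}$ on their span therefore has norm at most $\sqrt N$. Now apply Lemma \ref{Lem=Top}.
\end{proof}

\subsection{Word length projections}

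We first construct cut-downs whose level depends on the matrix block.

\begin{lem}\label{Lem=Lambda}
For $u\in W$ and $j\in\mathbb Z$ there is a completely bounded map $\Lambda_{u,j}:\cM\to\cB(\ell^2(W))$ such that for all $k,l\geq0$,
\[
P_l\Lambda_{u,j}(a)P_k=P_l\Psi_{\leq k+l-j}(a)R_uP_k.
\]
\end{lem}
\begin{proof}
For a function as in \eqref{Eqn=Elementary} define partial isometries $U\delta_x=1_X(x)\delta_{xg}$ and $U'\delta_y=1_Y(y^{-1})\delta_{yh^{-1}}$. Then
\[
\langle U'^\ast aU\delta_x,\delta_y\rangle=1_X(x)1_Y(y^{-1})\,\tau(aT_{xg}T_{hy^{-1}}).
\]
By Lemma \ref{Lem=Top} and \eqref{Eqn=Dual}, a finite linear combination $\Gamma_i$ of the maps $a\mapsto U'^\ast aU$ satisfies $P_l\Gamma_i(a)P_k=P_l\Psi_{k+l-i}(a)P_k$ for all $k,l$. Also $P_laP_k=P_l\Psi_{\leq k+l}(a)P_k$. So for $u=e$ we may take $\Lambda_{e,j}(a)=a-\sum_{0\leq i<j}\Gamma_i(a)$.

For general $u$ write $R_u=\sum_{|i|\leq|u|}R_u^{(i)}$, where $R_u^{(i)}=\sum_kP_{k+i}R_uP_k$ is bounded. Then
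\[
\Lambda_{u,j}(a)=\sum_{|i|\leq|u|}\Lambda_{e,j+i}(a)R_u^{(i)}
\]
has the required blocks, because $(k+i)+l-(j+i)=k+l-j$.
\end{proof}

As in \cite{Caspers}, we dilate by cutting words in two. For every $x\in W$ and $0\leq k\leq|x|$ choose a reduced pair $(x',x'')$ with $x=x'x''$ and $|x'|=k$. Let $(\epsilon_n)_{n\geq1}$ be the standard basis of $\ell^2$. For $k\geq0$ define
\[
V_k:\ell^2(W)\to\big(\ell^2(W)\otimes\ell^2(W)\big)\oplus\big(\ell^2(W)\otimes\ell^2\big)
\]
by
\[
V_k\delta_x=\begin{cases}\delta_{x'}\otimes\delta_{x''}&\text{if }|x|\geq k,\\ \delta_x\otimes\epsilon_{k-|x|}&\text{if }|x|<k.\end{cases}
\]
The basis vector $V_k\delta_x$ determines both $x$ and $k$. Hence the $V_k$ are isometries with mutually orthogonal ranges. Put $D_u=\sum_{n}P_nT_u^\ast P_n$, and for $j=0,1$ define the completely bounded map
\[
\Xi_j(a)=\Big(\sum_{|u|\leq4\kappa}\Lambda_{u,j}(a)\otimes D_u\Big)\oplus(a\otimes1).
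\]
The point of the next formula is that $\Xi_0$ and $\Xi_1$ do not depend on $n$.

\begin{prop}\label{Prop=CutDown}
For $n\geq0$ and $a\in\cM$,
\begin{equation}\label{Eqn=CutDown}
\Psi_{\leq n}(a)=\sum_{k+l=n}V_l^\ast\Xi_0(a)V_k+\sum_{k+l=n+1}V_l^\ast\Xi_1(a)V_k.
\end{equation}
Moreover $V_0^\ast\Xi_1(a)V_0=0$.
\end{prop}
\begin{proof}
Let $k,l\geq0$, $j\in\{0,1\}$ and $n=k+l-j$. We claim that
\begin{equation}\label{Eqn=Block}
\langle\Xi_j(a)V_k\delta_x,V_l\delta_y\rangle=
\begin{cases}\langle\Psi_{\leq n}(a)\delta_x,\delta_y\rangle&\text{if }|x|-k=|y|-l,\\0&\text{otherwise.}\end{cases}
\end{equation}
The second case is seen from the second tensor legs. If $|x|-k=|y|-l<0$, the left hand side is $\langle a\delta_x,\delta_y\rangle$. This equals the right hand side because $|x|+|y|<n$.

Suppose that $|x|-k=|y|-l\geq0$. Let $x=x'x''$ and $y=y'y''$ be the chosen decompositions with $|x'|=k$ and $|y'|=l$. Expanding $T_{x''}T_{y''^{-1}}$ gives
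\[
T_xT_{y^{-1}}=\sum_{u\in x''\circ y''^{-1}}\langle T_u^\ast\delta_{x''},\delta_{y''}\rangle\,T_{x'}T_uT_{y'^{-1}}.
\]
We have $|x''|=|y''|$ and $n\leq k+l$. So by Lemma \ref{Lem=Thin} the map $\Psi_{\leq n}$ annihilates the terms with $|u|>4\kappa$. Using \eqref{Eqn=Dual} we find
\[
\langle\Psi_{\leq n}(a)\delta_x,\delta_y\rangle
=\sum_{|u|\leq4\kappa}\langle\Psi_{\leq n}(a)R_u\delta_{x'},\delta_{y'}\rangle\,\langle D_u\delta_{x''},\delta_{y''}\rangle,
\]
and \eqref{Eqn=Block} follows from Lemma \ref{Lem=Lambda}.

Taking $k=l=0$ and $j=1$ in \eqref{Eqn=Block} gives the last assertion. Now fix $n\geq0$ and $x,y\in W$. If $|x|$ and $|y|$ differ by at most $n+1$, there is exactly one triple $(j,k,l)$ with $k+l=n+j$ and $k-l=|x|-|y|$. If they differ by more, there is no such triple and $\langle\Psi_{\leq n}(a)\delta_x,\delta_y\rangle=0$. This proves \eqref{Eqn=CutDown}.
\end{proof}

\begin{dfn}
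A von Neumann algebra has the {\it wk-$\ast$ CBAP} if its identity map is a point $\sigma$-weak limit of normal finite rank maps with uniformly bounded cb-norms. A C$^\ast$-algebra has the {\it CBAP} if its identity map is a point norm limit of finite rank maps with uniformly bounded cb-norms.
\end{dfn}

\begin{thm}\label{Thm=CBAP}
Statements {\rm (1)} and {\rm (2)} of Theorem A hold, and $\bA$ has the CBAP.
\end{thm}
\begin{proof}
Put $C=\|\Xi_0\|_{\cb}+2\|\Xi_1\|_{\cb}$. Proposition \ref{Prop=CutDown} gives $\|\Psi_{\leq n}\|_{\cb}\leq C(n+1)$. So for $0<r<1$ the series
\[
\Phi_r=(1-r)\sum_{n\geq0}r^n\Psi_{\leq n}
\]
converges in cb-norm, and $\Phi_r(T_w)=r^{|w|}T_w$. Put $V(r)=\sum_{k\geq0}r^kV_k$. Since the ranges of the $V_k$ are orthogonal, $\|V(r)\|^2=(1-r^2)^{-1}$. By Proposition \ref{Prop=CutDown},
\[
\Phi_r(a)=(1-r)\,V(r)^\ast\big(\Xi_0(a)+r^{-1}\Xi_1(a)\big)V(r).
\]
Hence $\|\Phi_r\|_{\cb}\leq C$ for $r\geq\frac12$.

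For each such $r$ choose a partial sum of the series at cb-distance at most $1-r$ from $\Phi_r$. These partial sums are normal finite rank multipliers with cb-norm at most $C+1$. Their symbols take values in $[0,1]$ and tend to $1$ pointwise as $r\nearrow1$. So they converge to the identity pointwise in norm on $\bA$. On $\cM$ they converge pointwise in $\|\cdot\|_2$, and hence $\sigma$-weakly.
\end{proof}

\subsection{Haagerup inequality and non-injectivity}

The following completes the proof of Theorem A.

\begin{prop}\label{Prop=RD}
There is a constant $C$ such that $\|a\|\leq C(n+1)\|a\|_2$ whenever $a=\Psi_n(a)$.
\end{prop}
\begin{proof}
If $k+l<n$, then $P_laP_k=0$. If $k+l=n+i$ with $i\geq0$, then by \eqref{Eqn=Dual} the matrix entries of $P_laP_k$ are $\langle m_i(\delta_x\otimes\delta_{y^{-1}}),a^\ast\delta_e\rangle$. So Lemma \ref{Lem=Mult} bounds the Hilbert--Schmidt norm of $P_laP_k$ by $C_i\|a\|_2$.

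Consider one of the $2n+3$ terms in \eqref{Eqn=CutDown}. The summand $a\otimes1$ of $\Xi_j(a)$ contributes nothing, because it only involves entries with $|x|+|y|<n$. So the term has norm at most
\[
\sum_{|u|\leq4\kappa}\|P_laR_uP_k\|\,\|D_u\|\leq\sum_{|u|\leq4\kappa}\|T_u\|^2\sum_{i=0}^{4\kappa+1}C_i\|a\|_2.\qedhere
\]
\end{proof}

We also need non-injectivity, for which we claim no novelty; compare the characterization of nuclearity in \cite[Section 6]{CKL}. We include a direct proof in the spirit of \cite{Nou}.

\begin{prop}\label{Prop=NonInj}
If the hyperbolic group $W$ is non-amenable, then $\cM$ is non-injective.
\end{prop}
\begin{proof}
Let $Q_w$ be the projection onto $\ell^2(\{y:|w^{-1}y|\leq|y|\})$. If $|wx|>|x|$ and $y\in w\circ x$, then $|w^{-1}y|\leq|x|<|wx|\leq|y|$ by Lemma \ref{Lem=Support}. Therefore
\begin{equation}\label{Eqn=PingPong}
T_w=T_wQ_{w^{-1}}+Q_wT_w(1-Q_{w^{-1}}).
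\end{equation}
Suppose that $|w|=n$ and $Q_w\delta_y\neq0$. Then $|y|\geq(w|y)\geq n/2$. For any prefix $b$ of $y$ of length $\lceil n/2\rceil$ we get $(w|b)\geq n/2-\kappa$, so $|b^{-1}w|\leq\lceil n/2\rceil+2\kappa$. It follows that
\[
\Big\|\sum_{|w|=n}Q_w\Big\|\leq\nu_n:=\beta(\lceil n/2\rceil+2\kappa).
\]

Assume that $\cM$ is injective, so that the product map on $\cM\odot J\cM J$ is contractive for the minimal norm. We have $\langle T_wJT_wJ\delta_e,\delta_e\rangle=1$. Together with \eqref{Eqn=PingPong} and the operator Cauchy--Schwarz inequality this gives
\[
\#W(n)\leq\Big\|\sum_{|w|=n}T_w\otimes JT_wJ\Big\|_{\min}\leq2\,\nu_n^{1/2}\,(\#W(n))^{1/2}\max_{|w|=n}\|T_w\|^2.
\]
By Proposition \ref{Prop=RD} we get $\#W(n)\leq4C^4(n+1)^4\nu_n$. So the growth rate $\omega=\lim_n\beta(n)^{1/n}$ satisfies $\omega\leq\omega^{1/2}$. Thus $W$ has subexponential growth and is amenable.
\end{proof}

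\section{Strong solidity in the hyperbolic case}\label{Sect=Solid}

\subsection{Preliminaries on strongly solid algebras}

For an inclusion $\cP\subseteq\cN$ of finite von Neumann algebras, $\Nor_{\cN}(\cP)$ denotes the von Neumann algebra generated by the unitaries $u\in\cN$ with $u\cP u^\ast=\cP$. We call $\cP$ {\it regular} if $\Nor_{\cN}(\cP)=\cN$. A {\it Cartan subalgebra} is a regular maximal abelian subalgebra. The algebra $\cN$ is {\it strongly solid} if $\Nor_{\cN}(\cP)$ is injective whenever $\cP$ is diffuse and injective.

\begin{dfn}[\cite{Isono}]
A von Neumann algebra in standard form on $\mathcal H$ satisfies {\it condition} (AO)$^+$ if it has a unital, $\sigma$-weakly dense, locally reflexive C$^\ast$-subalgebra $A$ with a unital completely positive (ucp) map $\theta:A\otimes_{\min}JAJ\to\cB(\mathcal H)$ such that all operators $\theta(a\otimes b)-ab$ are compact.
\end{dfn}

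We shall use Ozawa's weak compactness theorem, which extends a result of \cite{OzawaPopa}.

\begin{thm}[{\cite[Theorem B]{OzawaExamples}}]\label{Thm=WeaklyCompact}
Let $(\cN,\tau)$ be a tracial von Neumann algebra with the wk-$\ast$ CBAP and let $\cP\subseteq\cN$ be injective. There is a $\cP$-central state on $\cB(L^2(\cP))$ that restricts to $\tau$ on $\cP$ and is invariant under conjugation by the unitary $\xi\mapsto u\xi u^\ast$, for every unitary $u\in\cN$ normalizing $\cP$.
\end{thm}

The C$^\ast$-algebra $\bA$ has the CBAP by Theorem \ref{Thm=CBAP}. It is therefore exact, as is also known from \cite{CKL}, and hence locally reflexive \cite[Chapters 9 and 12]{BrownOzawa}.

\subsection{Weighted multiplication and condition (AO)$^+$}

For free groups the Akemann--Ostrand property can be proved by averaging over all ways of cutting a word in two, cf.\ \cite{AkemannOstrand}. We use the adjoint form of this idea. Multiplication in the Hecke algebra is an unbounded bimodule map, and a slowly varying weight makes it bounded.

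\begin{prop}\label{Prop=Y}
There is a bounded operator $Y:\ell^2(W)\otimes\ell^2(W)\to\ell^2(W)$ such that:
\begin{enumerate}
\item $abY-Y(a\otimes b)$ is compact for all $a\in\bA$ and $b\in J\bA J$;
\item $YY^\ast+\Pi$ is invertible for some finite rank projection $\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma=\{(x,y):|xy|\geq|x|+|y|-4\kappa-2\}$. For a real function $G$ supported on $\Sigma$, put
\[
Y_G(\delta_x\otimes\delta_y)=G(x,y)T_xT_y\delta_e.
\]
Lemma \ref{Lem=Support} shows that $Y_G=\sum_{i=0}^{4\kappa+2}m_iG$, where $G$ acts by multiplication. By Lemma \ref{Lem=Mult}, $m_i$ maps the span of the $\delta_x\otimes\delta_y$ with $|x|+|y|=n$ into $\ell^2(W(n-i))$ with norm at most $C_i\sqrt{n+1}$. So, writing $n=|x|+|y|$, the operator $Y_G$ is bounded if $G=O(n^{-1/2})$ and compact if $G=o(n^{-1/2})$.

Now define
\[
\begin{split}
\Delta(x,y)&=\min\{|g|+|h|:(gx,yh)\text{ is reduced}\},\\
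F_0(x,y)&=\max\big\{0,\ \min\{|x|,|y|\}-\Delta(x,y)-2\kappa\big\},\\
F(x,y)&=(1+|x|+|y|)^{-3/2}F_0(x,y).
\end{split}
\]
Suppose that $F_0(x,y)>0$ and let $g,h$ realize $\Delta(x,y)$. Then
\[
((gx)^{-1}|x^{-1})\geq|x|-|g|>2\kappa,\qquad (y|yh)\geq|y|-|h|>2\kappa,
\]
whereas $((gx)^{-1}|yh)=0$. Two applications of \eqref{Eqn=Hyp} give $(x^{-1}|y)\leq2\kappa$, that is, $|xy|\geq|x|+|y|-4\kappa$. So $F$ is supported on $\Sigma$, and so are its translates $(x,y)\mapsto F(sx,y)$ and $(x,y)\mapsto F(x,ys)$ for $s\in S$. As $F=O(n^{-1/2})$, the operator $Y=Y_F$ is bounded.

(1) Let $\lambda_s\delta_x=\delta_{sx}$. By \eqref{Eqn=Hecke} the operator $T_s-\lambda_s$ is diagonal. Hence
\[
\big(T_sY-Y(T_s\otimes1)\big)(\delta_x\otimes\delta_y)=\big(F(x,y)-F(sx,y)\big)T_{sx}T_y\delta_e.
\]
In other words $T_sY-Y(T_s\otimes1)=Y_G(\lambda_s\otimes1)$ with $G(x,y)=F(sx,y)-F(x,y)$. Since $|F_0(sx,y)-F_0(x,y)|\leq2$ and $F_0\leq n$, we have $G=O(n^{-3/2})$. So $Y_G$ is compact. Symmetrically, $R_sY-Y(1\otimes R_s)$ is compact. The $T_s$ generate $\bA$ and the $R_s$ generate $J\bA J$, so (1) follows.

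(2) If $(x,y)$ is reduced, then $\Delta(x,y)=0$ and $(Y^\ast\xi)(x,y)=F(x,y)\xi(xy)$. Every $w$ has a prefix of each length $k\leq|w|$. Therefore $\|Y^\ast\xi\|^2\geq\sum_w\gamma_{|w|}|\xi(w)|^2$, where
\[
\gamma_n=(1+n)^{-3}\sum_{k=0}^n\max\big\{0,\ \min\{k,n-k\}-2\kappa\big\}^2.
\]
As $\gamma_n\to\frac1{12}$, we may take $\Pi=P_0+\dots+P_N$ with $N$ large.
\end{proof}

\begin{thm}\label{Thm=AO}
The algebra $\cM$ satisfies condition {\rm (AO)}$^+$. The map $\theta$ can be defined on all of $\cB(\ell^2(W)\otimes\ell^2(W))$, in such a way that $[\theta(X\otimes1),b]$ is compact for all $X\in\cB(\ell^2(W))$ and $b\in J\bA J$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop=Y} the positive invertible operator $H=YY^\ast+\Pi$ commutes with $\bA$ and $J\bA J$ modulo the compact operators. So $Z=H^{-1/2}Y$ also satisfies Proposition \ref{Prop=Y}(1). Moreover $1-ZZ^\ast=H^{-1/2}\Pi H^{-1/2}$ is positive and of finite rank. For any state $\chi$, the map
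\[
\theta(X)=ZXZ^\ast+\chi(X)(1-ZZ^\ast)
\]
is ucp and has the stated properties.
\end{proof}

\subsection{Strong solidity}

If $\cM$ is a II$_1$-factor, its strong solidity now follows from \cite[Theorem A]{Isono}. Since we do not know the centre of $\cM$, we give an argument for arbitrary corners. It combines the use of weak compactness in \cite{BIP}, \cite{DKEP} with the local reflexivity argument of \cite{OzawaSolid}.

\begin{proof}[Proof of Theorem B]
Let $\cP\subseteq f\cM f$ be diffuse and injective and put $\cQ=\Nor_{f\cM f}(\cP)$. Write $\tau_f(a)=\tau(faf)/\tau(f)$. The corner $f\cM f$ has the wk-$\ast$ CBAP, so Theorem \ref{Thm=WeaklyCompact} provides a state $\varphi_0$ on $\cB(L^2(\cP))$.

The unitaries of $\cP$ normalize $\cP$, so $\varphi_0$ is also tracial on $J\cP J$. A trace on a finite von Neumann algebra is determined by its values on the centre. Hence $\varphi_0(Ja^\ast J)=\tau_f(a)$ for $a\in\cP$. On the compact operators $\varphi_0$ is given by a positive trace class operator commuting with $\cP$. This operator is zero, because $\cP$ is diffuse.

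Compose $\varphi_0$ with the compression to $L^2(\cP)\subseteq\ell^2(W)$. We obtain a state $\varphi$ on $\cB(\ell^2(W))$ that vanishes on the compact operators and satisfies
\begin{equation}\label{Eqn=State}
\varphi(a)=\varphi(Ja^\ast J)=\tau_f(a),\qquad \varphi\big(JuJ\,uXu^\ast\,Ju^\ast J\big)=\varphi(X)
\end{equation}
for $a\in\cM$, $X\in\cB(\ell^2(W))$ and all unitaries $u\in f\cM f$ normalizing $\cP$.

Let $\bD$ be the C$^\ast$-algebra of operators that commute with $J\bA J$ modulo the compact operators. It contains $\cM$, the compact operators and the range of $\theta(\,\cdot\otimes1)$. Take $u$ as above and $a_n\in\bA$ with $\|a_n-u\|_2\to0$. For $X\in\bD$, the Cauchy--Schwarz inequality and \eqref{Eqn=State} give
\[
\varphi(JuJ\,X\,Ju^\ast J)=\lim_n\varphi(Ja_nJ\,X\,Ju^\ast J)=\lim_n\varphi(X\,Ja_nu^\ast J)=\varphi(X).
\]
In the last step we used $\varphi(JfJ)=1$. Applying this to $uXu^\ast$ and using \eqref{Eqn=State}, we find $\varphi(uXu^\ast)=\varphi(X)$. As $\varphi(f)=1$, it follows that $\varphi(uX)=\varphi(Xu)$. The span of the normalizing unitaries is $\|\cdot\|_2$-dense in $\cQ$. So, by Cauchy--Schwarz again, $\varphi|_{\bD}$ is $\cQ$-central.

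Consequently the formula $\tau_f(E(X)c)=\varphi(Xc)$, $c\in\cQ$, defines a ucp map $E:\bD\to\cQ$. It vanishes on the compact operators, is normal on $\cM$ and is the identity on $\cQ$. By Theorem \ref{Thm=AO}, the ucp map $X\mapsto E(\theta(X\otimes1))$ extends $E|_{\bA}$ to $\cB(\ell^2(W))$. Since $\bA$ is exact, the inclusion $\bA\subseteq\cB(\ell^2(W))$ is nuclear. Hence $E|_{\bA}:\bA\to\cQ$ is nuclear, and $E\otimes\mathrm{id}$ is contractive from $\bA\otimes_{\min}\cQ^{\rm op}$ to $\cQ\otimes_{\max}\cQ^{\rm op}$.

Take finitely many $c_k,d_k\in\cQ$. We view $\cM$ as a direct summand of $\bA^{\ast\ast}$. Local reflexivity gives complete contractions $\phi_i:\mathrm{span}\{c_k\}\to\bA$ with $\phi_i(c_k)\to c_k$ $\sigma$-weakly in $\cM$. Then $E(\phi_i(c_k))\to c_k$ $\sigma$-weakly. So, as operators on $L^2(\cQ)$,
\[
\Big\|\sum_kc_kd_k^{\rm op}\Big\|\leq\sup_i\Big\|\sum_kE(\phi_i(c_k))d_k^{\rm op}\Big\|\leq\Big\|\sum_kc_k\otimes d_k^{\rm op}\Big\|_{\min}.
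\]
Thus $\cQ$ is semidiscrete, and therefore injective.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\cM(1-z)$ be the largest injective direct summand of $\cM$. By Proposition \ref{Prop=NonInj} we have $z\neq0$, and $\cM z$ is of type II$_1$. If $\cP\subseteq\cM$ were a Cartan subalgebra, then $\cP z$ would be a diffuse regular abelian subalgebra of $\cM z$. This contradicts Theorem B. For the same reason no direct summand of $\cM z$ has diffuse centre. So $\cM z$ is a direct sum of non-injective factors, and these are strongly solid by Theorem B.
\end{proof}

\section{Absence of Cartan subalgebras}\label{Sect=Cartan}

We now drop the assumption of hyperbolicity. For $q_s\neq1$ the algebra $\cM_{\{s\}}$ contains no unitary of trace zero, and $\cM$ may have finite dimensional summands. We therefore work with the diffuse parts of the algebras $\cM_I$, and obtain the unitaries we need from Popa's intertwining theorem.

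Let $\cP\subseteq f\cM f$ and $\cN\subseteq\cM$ be von Neumann subalgebras. By \cite[Section 2]{Popa} the following conditions are equivalent, and we write $\cP\prec_{\cM}\cN$ when they hold.
\begin{itemize}
\item There is no sequence of unitaries $u_n\in\cP$ with $\|\cE_{\cN}(au_nb)\|_2\to0$ for all $a,b\in\cM$.
\item There are $k\geq1$, a normal, possibly non-unital $\ast$-homomorphism $\pi:\cP\to M_k(\cN)$ and a non-zero $v\in M_{1,k}(f\cM)$ with $av=v\pi(a)$ for all $a\in\cP$.
\end{itemize}
If the conditions fail for each of finitely many subalgebras $\cN$, then a single sequence $(u_n)$ works for all of them \cite[Remark 3.3]{VaesBimodules}. For unital subalgebras, $\cP\prec_{\cM}\cN$ implies $\cN'\cap\cM\prec_{\cM}\cP'\cap\cM$ \cite[Lemma 3.5]{VaesBimodules}.

We say that $\cP$ is {\it injective relative to} $\cN$ if $f\langle\cM,e_{\cN}\rangle f$ carries a $\cP$-central positive functional that restricts to $\tau$ on $f\cM f$ \cite{OzawaPopa}. Here $\langle\cM,e_{\cN}\rangle=(J\cN J)'$. We use the following special case of a theorem of Vaes, which builds on work of Ioana \cite{Ioana}.

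\begin{thm}[{\cite[Theorem A]{VaesPrims}}]\label{Thm=Vaes}
Let $\cN=\cN_1\ast_{\cN_0}\cN_2$ be a tracial amalgamated free product, let $\cP\subseteq f\cN f$ be injective and put $\cQ=\Nor_{f\cN f}(\cP)$. Then $\cP\prec_{\cN}\cN_0$, or $\cQ\prec_{\cN}\cN_i$ for some $i\in\{1,2\}$, or $\cQ$ is injective relative to $\cN_0$.
\end{thm}

The next proposition holds for every Coxeter system. The method of controlling normalizers by mixing comes from \cite{Popa} and \cite{IPP}; see \cite{BorstCaspers}, \cite{BCC} for versions for graph products.

\begin{prop}\label{Prop=Regular}
Let $\cP\subseteq f\cM f$ be regular, and let $I\subseteq S$ be minimal with $\cP\prec_{\cM}\cM_I$. Then $I\cup I^\perp=S$. That is, $I$ is a (possibly empty) union of irreducible components of $S$.
\end{prop}
\begin{proof}
Suppose that $I$ has a component $L$ with $W_L$ finite. Then
\[
\|\cE_I(a)\|_2^2=\sum_{w\in W_L}\|\cE_{I\setminus L}(T_w^\ast a)\|_2^2,\qquad a\in\cM,
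\]
so $\cP\prec_{\cM}\cM_{I\setminus L}$, contrary to minimality. Thus $I$ is essential. Choose unitaries $u_n\in\cP$ with $\|\cE_K(au_nb)\|_2\to0$ for all $K\subsetneq I$ and $a,b\in\cM$.

Let $\pi$ and $v$ witness $\cP\prec_{\cM}\cM_I$. We apply conditional expectations to matrices entrywise. The element $h=\cE_I(v^\ast v)$ commutes with $\pi(\cP)$. After cutting $\pi$ by the support of $h$, we may assume that this support is $\pi(f)$. For $c,c'\in M_k(\cM_I)$ and $K\subsetneq I$ we have
\[
\|\cE_K(ch\pi(u_n)c')\|_2=\|\cE_K(cv^\ast u_nvc')\|_2\to0.
\]
As $M_k(\cM_I)h$ is $\|\cdot\|_2$-dense in $M_k(\cM_I)\pi(f)$, also $\|\cE_K(c\pi(u_n)c')\|_2\to0$. So Lemma \ref{Lem=Mixing} applies to the matrix entries of $\pi(u_n)$.

Put $I'=I\cup I^\perp$. If the unitary $u\in f\cM f$ normalizes $\cP$, then
\[
\pi(u_n)\,(v^\ast uv)\,\pi(u^\ast u_n^\ast u)=v^\ast uv.
\]
The projection onto $\ell^2(W\setminus W_{I'})$ is $\cM_I$-bimodular, so the entrywise projection of $v^\ast uv$ onto this space satisfies the same identity. By Lemma \ref{Lem=Mixing} it is zero. Since $\cP$ is regular and $v=fv$, we conclude that $v^\ast\cM v\subseteq M_k(\cM_{I'})$.

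Let $v_1$ be a non-zero entry of $v$ and put $a=v_1^\ast v_1$. Then $a\in\cM_{I'}$ and $a\cM a\subseteq\cM_{I'}$. Suppose that there is $r\in S\setminus I'$. Then $aT_ra$ lies in both $\ell^2(W_{I'})$ and $\ell^2(W_{I'}rW_{I'})$, so it vanishes. But \eqref{Eqn=OneLetter} gives $\|aT_ra\|_2=\|\cE_K(a^2)\|_2\geq\tau(a^2)>0$, where $K$ consists of the elements of $I'$ commuting with $r$. Hence $I'=S$.
\end{proof}

Let $z_I$ be the central projection of $\cM_I$ for which $\cM_Iz_I$ is diffuse and $\cM_I(1-z_I)$ is atomic. A diffuse algebra has no non-zero normal finite dimensional representation. So $z_I\leq z_L$ whenever $I\subseteq L$.

\begin{thm}\label{Thm=Factor}
Let $(W,S)$ be irreducible with $|S|\geq3$, and suppose that $m(s,t)=\infty$ for some $s,t\in S$. Then $\cM z_S$ is a non-injective {\rm II}$_1$-factor.
\end{thm}
\begin{proof}
We establish three claims and then add one generator at a time.

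\vspace{0.3cm}

\noindent{\bf Claim 1:} Let $I$ be connected and let $0\neq z\leq z_I$ be a central projection of $\cM_I$. Then $\cM_Iz\not\prec_{\cM_I}\cM_K$ for all $K\subsetneq I$. Moreover $zg\neq0$ for every $r\in I$ and every minimal projection $g$ of $\cM_{\{r\}}$.

\vspace{0.3cm}

\noindent{\it Proof of the claim.} If the first statement failed, Proposition \ref{Prop=Regular} applied to $(W_I,I)$ would give $\cM_Iz\prec_{\cM_I}\mathbb C$. This is impossible since $\cM_Iz$ is diffuse. If $zg=0$, then $T_rz\in\mathbb Cz$. Hence $\cM_Iz=\cM_{I\setminus\{r\}}z$, so $\cM_Iz\prec_{\cM_I}\cM_{I\setminus\{r\}}$, contradicting the first statement.

\vspace{0.3cm}

\noindent{\bf Claim 2:} If in addition $s,t\in I$, then $zz_{\{s,t\}}\neq0$.

\vspace{0.3cm}

\noindent{\it Proof of the claim.} Choose minimal projections $g_s\in\cM_{\{s\}}$ and $g_t\in\cM_{\{t\}}$ of trace at most $\frac12$, say with $\tau(g_s)\leq\tau(g_t)$. They generate $\cM_{\{s,t\}}$ and are free by Lemma \ref{Lem=Amalgam}. By \cite[Theorem 1.1]{Dykema} the atomic part of this algebra is spanned by the projections $g\wedge g'$ with $g\in\{g_s,1-g_s\}$ and $g'\in\{g_t,1-g_t\}$, and
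\[
\tau(g\wedge g')=\max\{0,\tau(g)+\tau(g')-1\}.
\]
This number is zero for $g=g_s$. So $g_s\leq z_{\{s,t\}}$, while $zg_s\neq0$ by Claim 1.

\vspace{0.3cm}

\noindent{\bf Claim 3:} Let $s,t\in I$ and $r\notin I$, and assume that $I$ and $L=I\cup\{r\}$ are connected. If $0\neq z\leq z_L$ is a central projection of $\cM_L$, then $zz_I$ is a non-zero central projection of $\cM_I$.

\vspace{0.3cm}

\noindent{\it Proof of the claim.} By Claim 2 applied to $L$ we have $zz_I\geq zz_{\{s,t\}}\neq0$. By Claim 1 there are unitaries $u_n\in\cM_Iz_I$ satisfying the hypothesis of Lemma \ref{Lem=Mixing}. We apply that lemma in $(W_L,L)$, where $I$ is essential and $I^\perp$ is empty. From $u_n(zz_I)u_n^\ast=zz_I$ we get $zz_I\in\cM_I$. It clearly commutes with $\cM_I$.

\vspace{0.3cm}

\noindent{\it Remainder of the proof.} Let $I=\{s,t\}$ and choose $r\notin I$ such that $L=\{r,s,t\}$ is connected. Suppose that $z,z'\leq z_L$ are non-zero orthogonal central projections of $\cM_L$. By Claim 3, $f=zz_I$ and $f'=z'z_I$ are non-zero central projections of $\cM_I$. They satisfy $fT_rf'=0$. The set $K$ of elements of $I$ commuting with $r$ has at most one element, so $\cE_K(f)$ is invertible by Claim 1. Then \eqref{Eqn=OneLetter} gives
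\[
\|fT_rf'\|_2^2=\tau(f'\cE_K(f)f')>0,
\]
a contradiction. So $\cM_Lz_L$ has trivial centre.

The group $W_L$ is hyperbolic by Moussong's criterion \cite[Chapter 12]{Davis}: it has no affine special subgroup of rank at least three and no special subgroup that is a product of two infinite ones. It is non-amenable, being irreducible and neither finite nor affine. So $\cM_L$ is non-injective by Proposition \ref{Prop=NonInj}. Atomic algebras are injective, and hence $\cM_Lz_L$ is a non-injective II$_1$-factor.

Now add the remaining generators one by one, keeping the set connected. By Claim 3, two non-zero orthogonal central projections in the diffuse part at one stage would give two such projections at the previous stage. Thus $\cM z_S$ is a factor. It is non-injective, since its corner $z_L\cM z_L$ contains $\cM_Lz_L$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $S'$ be the component in the statement and put $S''=S\setminus S'$. Then $\cM=\cM_{S'}\,\overline\otimes\,\cM_{S''}$, and $z=z_{S'}$ is a central projection of $\cM$. It is non-zero by Theorem \ref{Thm=Factor}. A Cartan subalgebra of $\cM$ would cut down to one of $\cM z$. In view of Theorem \ref{Thm=Factor}, both assertions therefore follow once we show that $\cM z$ has no Cartan subalgebra.

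Suppose that $\cP\subseteq\cM z$ is one. Write $\cM=\cM_{S_1}\ast_{\cM_{S_0}}\cM_{S_2}$ as in Lemma \ref{Lem=Amalgam}.

\vspace{0.3cm}

\noindent{\bf Claim 1:} We have $\cP\not\prec_{\cM}\cM_{S_i}$ for $i=0,1,2$.

\vspace{0.3cm}

\noindent{\it Proof of the claim.} Otherwise choose a minimal $I\subseteq S_i$ with $\cP\prec_{\cM}\cM_I$. By Proposition \ref{Prop=Regular} it is a union of components. It omits $s$ or $t$, so $I\subseteq S''$. Thus $\cP\prec_{\cM z}\cM_{S''}z$. Passing to relative commutants in $\cM z$ gives
\[
\cM_{S'}z\,\overline\otimes\,Z(\cM_{S''})\prec_{\cM z}\cP.
\]
This is impossible, because an algebra of type II$_1$ has no non-zero normal $\ast$-homomorphism into a matrix algebra over the abelian algebra $\cP$.

\vspace{0.3cm}

\noindent{\bf Claim 2:} $\cM z$ is not injective relative to $\cM_{S_0}$.

\vspace{0.3cm}

\noindent{\it Proof of the claim.} Choose a connected three element set $L=\{r,s,t\}\subseteq S'$. Let $d$ be shortest in $W_LdW_{S_0}$ and put $K=L\cap dS_0d^{-1}$. We first show that $W_K$ is finite. If $K_0$ were a component of $K$ with $W_{K_0}$ infinite, then $d$ would commute with $K_0$ by (C2). This would give $K_0\subseteq L\cap S_0=\{r\}$, which is absurd.

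By Lemma \ref{Lem=Coset}, for $a\in\cM_L$ and $b\in\cM_{S_0}$,
\[
\langle aT_db,T_d\rangle=\sum_{k\in W_K}\tau(T_k^\ast a)\,\tau(\sigma_d(T_k)b).
\]
The sum is finite, so it defines a normal state on $\cM_L\,\overline\otimes\,\cM_{S_0}^{\rm op}$. The vector $\delta_d$ is cyclic for the bimodule $\ell^2(W_LdW_{S_0})$, which therefore embeds into the coarse bimodule $L^2(\cM_L)\otimes L^2(\cM_{S_0})$. Summing over the double cosets, we get an $\cM_L$-$\cM_{S_0}$-bimodular isometry
\[
U:\ell^2(W)\to L^2(\cM_L)\otimes L^2(\cM_{S_0})\otimes\ell^2.
\]
So $\Phi(X)=U^\ast(X\otimes1\otimes1)U$ is an $\cM_L$-bimodular ucp map from $\cB(L^2(\cM_L))$ to $\langle\cM,e_{\cM_{S_0}}\rangle$.

Suppose that a functional $\psi$ witnesses relative injectivity of $\cM z$. Since $z_L\leq z$, the functional $X\mapsto\psi(z_L\Phi(X)z_L)$ is $\cM_Lz_L$-central and restricts to $\tau$ on $\cM_Lz_L$. Hence $\cM_Lz_L$ is injective. This contradicts Theorem \ref{Thm=Factor}.

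\vspace{0.3cm}

\noindent{\it Remainder of the proof.} Apply Theorem \ref{Thm=Vaes} to $\cP$, whose normalizer generates $\cM z$. Claim 1 excludes the first alternative. It also excludes the second, since $\cM z\prec_{\cM}\cM_{S_i}$ implies $\cP\prec_{\cM}\cM_{S_i}$. Claim 2 excludes the third. So $\cM z$ has no Cartan subalgebra.
\end{proof}

\end{document}
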